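\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\para}{\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem.}\ }

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\lie}{\mathfrak}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\sH}{\mathsf H}
\newcommand{\tR}{\widetilde R}
\newcommand{\dd}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\bu}{\bullet}
\newcommand{\cw}{\mathsf{cw}}
\newcommand{\Eu}{\mathsf{Eu}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
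\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}

\title{Characteristic classes of higher-dimensional Virasoro algebras in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hodge-filtered cochain algebra of the $d$-dimensional dg Witt algebra, extended by currents in an arbitrary finite-dimensional Lie algebra. The classes of type $(k,k)$ form the free commutative algebra on the invariant polynomials of degree greater than $d$. In type $(1,1)$ this recovers the classification of central extensions by Gui and Williams. We also extend their local Grothendieck--Riemann--Roch theorem from the determinant to all the higher Chern characters.
\end{abstract}

\section{Introduction}

Fix $d\geq 1$ and a finite-dimensional complex Lie algebra $\lie g$. This paper concerns the dg Lie algebra
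\[
 \lie L=\lie{witt}_d\ltimes\lie g(\cJ)\simeq \mathbb R\Gamma(\mathring D^d,\mathcal T\ltimes\lie g\otimes\mathcal O)
\]
of vector fields and $\lie g$-valued currents on the punctured $d$-disk. Put $\lie h=\lie{gl}_d\oplus\lie g$, and let $I_m=\Sym^m(\lie h^*)^{\lie h}$ be its space of invariant polynomials of degree $m$. For $\lie g=0$ and $\lie g=\lie{gl}_r$, the main theorem of Gui and Williams \cite{GW}, which follows their work \cite{GW2} on $d=2$, is a Chern--Weil isomorphism $I_{d+1}\cong\HH^2_{Lie}(\lie L)$.

In a family of $d$-folds, an element of $I_{d+1}$ integrates along the fibers to a class of type $(1,1)$ on the base. An element of $I_{d+k}$ likewise gives a generalized Mumford--Morita--Miller class of type $(k,k)$. To see these classes on $\lie L$ one has to keep track of type. Let $\lie l\subset\lie L$ be the subalgebra of elements regular at the origin. We call the Hochschild--Serre filtration $F$ of the pair $(\lie L,\lie l)$ the \emph{Hodge filtration}, and set
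\[
 H^{p,q}=H^{p+q}\bigl(\gr^p_FC^\bu(\lie L)\bigr).
\]

Our first result, theorem \ref{thm:main}, is a Chern--Weil isomorphism in every degree. We show that $H^{p,q}=0$ for $q<p$, and we construct isomorphisms of graded algebras
\begin{equation}\label{eq:intro1}
 \Sym\bigl(I_{d+1}\oplus I_{d+2}\oplus\cdots\bigr)\xrightarrow[\cong]{\ \kappa\ }\bigoplus_{k\geq0}H^{2k}\bigl(F^kC^\bu(\lie L)\bigr)\xrightarrow[\cong]{}\bigoplus_{k\geq0}H^{k,k},
\end{equation}
where $I_{d+k}$ has weight $k$. So the Mumford--Morita--Miller classes generate all classes of type $(k,k)$ and satisfy no relations. The weight one part of \eqref{eq:intro1} says that $\HH^2_{Lie}(\lie L)\cong I_{d+1}$ for every $\lie g$, reductive or not. The filtration matters in higher weight: for $\lie g=0$, all generators of weight greater than $d$ vanish in $\HH^\bu_{Lie}(\lie L)$.

The groups off the diagonal are determined as well. Theorem \ref{thm:model} gives an explicit model of finite type for the filtered algebra $C^\bu(\lie L)$, and corollary \ref{cor:hodge} gives a closed formula for every $H^{p,q}$ of $\lie{witt}_d$. The proof has two steps: (1) in section \ref{s:cw} we compute the filtered Weil algebra of $\lie l$ by localizing at the zeros of a vector field; (2) in section \ref{s:gf} we pass from $\lie l$ to $\lie L$ with a diagonal filtration.

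Our second result is the full local Grothendieck--Riemann--Roch theorem. A finite-dimensional $\lie h$-module $V$ defines a tensor module for $\lie L$, containing the lattice of regular sections. The Atiyah class of this lattice has finite rank, and the traces of its powers are classes $\ch_k(V)\in H^{k,k}$. Theorem \ref{thm:grr} states that
\begin{equation}\label{eq:intro2}
 \ch_k(V)=\kappa\bigl((\Td\cdot\Ch V)_{d+k}\bigr)\qquad\text{for all }k\geq1 .
\end{equation}
The case $k=1$ is the formula for the Tate class in \cite{GW}, which was conjectured by Kapranov \cite{Kap}.

\para
For $d=1$, the vanishing for $q<p$ and the relation between $(p,p)$ classes and Morita--Mumford classes go back to Kawazumi \cite{Kaw1,Kaw2}, who worked with holomorphic vector fields on Riemann surfaces. The diagonal filtration is due to Gelfand and Fuks \cite{Fuks}. Using it to compare with a rational homotopy model is the method of Haefliger \cite{Hae}. Hennion and Kapranov \cite{HK} carried it over to affine varieties, and it is also the tool of \cite{GW}. For $d\geq2$ a cochain of fixed degree on $\lie L$ can have components of unbounded arity, which raises a question of convergence. We avoid it by working in one Hodge weight at a time. From \cite{GW} we use only the basic properties of the Jouanolou model.

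\para
Two intermediate results, both about $\lie l$, are wholly or partly known. Theorem \ref{thm:weil} is due to Gelfand--Fuks and Khoroshkin \cite{Kh1} in weight zero. In positive weight and for $\lie g=0$ it is a conjecture of Gelfand, Feigin and Fuks, proved by Khoroshkin \cite{Kh2}. Our proof is different, and borrows the idea of Bott's residue formula \cite{Bott}. Proposition \ref{prop:todd} is a form of the local Riemann--Roch formula of Feigin and Tsygan \cite{FT}; see also \cite{FFS}. We include a short proof.

\section{Background on Jouanolou models}\label{s:background}

\subsection{Definitions and conventions}

\para
Complexes are cohomologically graded and signs follow the Koszul rule. For a dg Lie algebra $\lie a$, let $C_\bu(\lie a)=\Sym(\lie a[1])$ be the Chevalley--Eilenberg chains. Put $C^\bu(\lie a;S)=\Hom(C_\bu(\lie a),S)$ and $C^\bu(\lie a)=C^\bu(\lie a;\C)$. An $L_\infty$-morphism $\lie a\to\lie b$ is a Maurer--Cartan element of $C^\bu(\lie a;\lie b)$ with no constant term. If its linear term is a quasi-isomorphism, it induces a quasi-isomorphism of chains.

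A \emph{filtered quasi-isomorphism} is a filtered map whose associated graded is a quasi-isomorphism. Our filtrations are finite in each degree, or increasing, bounded below and exhaustive, or dual to such. So a filtered quasi-isomorphism is a quasi-isomorphism on every step of the filtration, and on the total complex.

\para
Let $R=\C[z^1,\dots,z^d]$, $\lie q=\operatorname{span}\{\del_1,\dots,\del_d\}$ and $\sH=\C[\del_1,\dots,\del_d]$. A \emph{$\del$-algebra} is a commutative dg algebra $S$, possibly without unit, with $d$ commuting derivations $\del_i$ of degree zero which commute with the differential. It has a de Rham algebra $\Omega(S)=\wedge(\dd z^1,\dots,\dd z^d)\otimes S$, whose differential is that of $S$ plus $\del=\sum\dd z^i\del_i$. It also has a dg Lie algebra of vector fields and currents
\[
 \lie l(S)=(S\otimes\lie q)\ltimes(S\otimes\lie g).
\]
Put $\lie l=\lie l(R)$. The Euler field $\Eu=\sum z^i\del_i$ defines a grading $\lie l=\bigoplus_{n\geq-1}\lie l_n$, with $\lie l_{-1}=\lie q$ and $\lie l_0=\lie h$. We write $\lie l^\vee=\bigoplus\lie l_n^*$ and
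\[
 S\widehat\otimes\lie l=\prod_nS\otimes\lie l_n=\lie l(S[[y]]),
\]
where $y^1,\dots,y^d$ are the coordinates on the second factor. The components of an element $X$ of this space are denoted $X_n$.

The Taylor expansion $j=\exp(\sum y^i\del_i)$ is a map of dg Lie algebras $\lie l(S)\to S\widehat\otimes\lie l$, and
\begin{equation}\label{eq:taylor}
 \del(jX)=[\dd z,jX],\qquad\text{where }\dd z=\sum\dd z^i\otimes\del_i .
\end{equation}
The component $JX=(jX)_0\in S\otimes\lie h$ consists of the Jacobian of the vector field part of $X$, together with its current part.

\para
The Jouanolou model is the $\del$-algebra
\[
 \cJ=\C[z^i,x^i,\dd x^i]\Big/\Bigl(\sum z^ix^i-1,\ \sum z^i\dd x^i\Bigr),
\]
with differential $x^i\mapsto\dd x^i$, and with $\del_iz^l=\delta_i^l$, $\del_ix^l=-x^ix^l$. Let
\[
 P=\sum_i(-1)^{i-1}x^i\,\dd x^1\cdots\widehat{\dd x^i}\cdots\dd x^d .
\]

\begin{proposition}[\cite{FHK}, {\cite[\S2]{GW}}]\label{prop:J}
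The algebra $\cJ$ contains $R$ and is a complex of flat $R$-modules in degrees $0,\dots,d-1$. The cohomology of $\cJ/R$ lies in degree $d-1$. There it is the delta module $\delta$, which is freely generated over $\sH$ by $[P]$, with $z^i[P]=0$.
\end{proposition}

Set $\lie L=\lie l(\cJ)$. Let $F_kC_\bu(\lie L)$ be spanned by the monomials with at most $k$ factors outside $\lie l$, and let $F^kC^\bu(\lie L;S)$ consist of the cochains vanishing on $F_{k-1}$. This is the Hodge filtration. It is multiplicative, and $\gr C_\bu(\lie L)=C_\bu(\lie l\ltimes\lie L/\lie l)$.

\para
Thus $\lie L$ is the polynomial model. Its completion $\lie L\otimes_R\C[[z]]$ is taken with cochains that are continuous on finitely generated $\C[[z]]$-submodules, and these form a subcomplex of $C^\bu(\lie L)$. On a finitely generated graded $R$-submodule the Euler weights are bounded below, so every cochain of Euler weight zero is continuous. Contraction with $\Eu$, divided by the Euler weight, retracts both complexes onto their common weight zero part. This homotopy preserves $F$ because $\Eu\in\lie l$. Hence all our results hold for the completed algebra too.

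\subsection{A flat model for supports at the origin}

Let $\cJ[t,\dd t]$ be the polynomial forms on an interval with values in $\cJ$. Define $\del$-algebras
\[
 \tR=\{\gamma\in\cJ[t,\dd t]:\gamma|_{t=0}\in R\},\qquad \cK=\{\gamma\in\tR:\gamma|_{t=1}=0\}.
\]
Then $R\subset\tR$ is a quasi-isomorphism, $\cK$ is an ideal of $\tR$, and $\tR/\cK=\cJ$. Put
\[
 u=tP\,\dd z^1\cdots\dd z^d\in\Omega(\tR),\qquad v=\dd u\in\Omega(\cK).
\]

\begin{lemma}\label{lem:K}
The ideal $\cK$ is a complex of flat $R$-modules in degrees $0,\dots,d$, whose only cohomology is $\delta$ in degree $d$. The product $\cK\otimes_R\cK\to\cK$ is a quasi-isomorphism. The cohomology of $\Omega(\cK)$ is one-dimensional, spanned by $v$.
\end{lemma}

\begin{proof}
Flatness follows from $\cK=(1-t)R\oplus t(1-t)\cJ[t]\oplus\cJ[t]\dd t$. The cohomology is read from the exact sequence
\begin{equation}\label{eq:ses}
 0\to\cK\to\tR/R\to\cJ/R\to0,
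\end{equation}
whose middle term is acyclic. Since $\sum z^ix^i=1$, we have $\cK\otimes_R\cJ\simeq\delta[-d]\otimes_R\cJ=0$. So $\cK\otimes_R\cK\to\cK\otimes_R\tR$ is a quasi-isomorphism. The product $\cK\otimes_R\tR\to\cK$ is one too, being left inverse to $\cK\otimes_RR\to\cK\otimes_R\tR$. Finally, $\Omega(\cK)$ is quasi-isomorphic to a shift of the Koszul complex of the free $\sH$-module $\delta$.
\end{proof}

Up to a scalar there is therefore a unique nonzero cochain map $\int\colon\Omega(\cK)\to\C[-2d]$, the residue. The scalar plays no role until section \ref{s:grr}, where we fix it.

\section{Chern--Weil homomorphism in all degrees}\label{s:cw}

We first construct the classes $\kappa(\varphi)$, and then compute the Weil algebra from which they come.

\subsection{The construction}

\para
The Weil algebra $W=W(\lie l)=\Sym(\lie l^\vee[-1]\oplus\lie l^\vee[-2])$ is generated by the coefficients of tautological elements $\omega,\xi\in W\widehat\otimes\lie l$ of degrees $1$ and $2$, with
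\[
 \dd\omega=\xi-\tfrac12[\omega,\omega],\qquad\dd\xi=-[\omega,\xi].
\]
Its cohomology is $\C$. A map of dg algebras $W\to S$ is the same as an element of degree one of $S\widehat\otimes\lie l$, and it sends $\xi$ to the curvature of that element. Let $F^kW$ be the part of degree at least $k$ in $\xi$. Then $\gr^kW$ is the complex of continuous cochains of $\lie l$ with values in $\Sym^k\lie l^\vee$, shifted up by $2k$. We use the same notation for $W(\lie h)$.

The component $\omega_0$ defines a map $\cw\colon W(\lie h)\to W$, with curvature
\begin{equation}\label{eq:curv}
 \xi_0-[\omega_{-1},\omega_1].
\end{equation}
Write $\omega_{-1}=\sum\omega^i\del_i$ and $\xi_{-1}=\sum a^i\del_i$. Any product of $d+1$ of the $\omega^i$ vanishes. So $\cw$ is a filtered map if we give $W(\lie h)$ the shifted filtration
\[
 G^0=W(\lie h),\qquad G^k=F^{d+k}W(\lie h)\quad(k\geq1).
\]

\para\label{p:chi}
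Choose a linear section $\lie L\to\lie l(\tR)$ of degree zero which is the inclusion on $\lie l$. It is an element $\sigma$ of degree one of $\lie l(S)$, where $S=C^\bu(\lie L;\tR)$. Its curvature $\Xi=\dd\sigma+\frac12[\sigma,\sigma]$ vanishes modulo $\cK$, and also vanishes on $C_\bu(\lie l)$. So the coefficients of $\Xi$ lie in the ideal $F^1C^\bu(\lie L;\cK)$. By \eqref{eq:taylor}, the element $j\sigma-\dd z$ of $\Omega(S)\widehat\otimes\lie l$ has curvature $j\Xi$. We obtain a map of dg algebras
\[
 \chi\colon W\to C^\bu(\lie L;\Omega(\tR)),\qquad\omega\mapsto j\sigma-\dd z,\quad\xi\mapsto j\Xi,
\]
which sends $F^kW$ into $F^kC^\bu(\lie L;\Omega(\cK))$ for $k\geq1$.

An invariant polynomial $\varphi\in I_{d+k}$, with $k\geq 1$, is a cocycle of degree $2d+2k$ in $G^k$. Define
\[
 \kappa(\varphi)=\int\chi\,\cw(\varphi)\ \in\ H^{2k}\bigl(F^kC^\bu(\lie L)\bigr),
\]
and extend $\kappa$ multiplicatively to $\Sym(\bigoplus_{k\geq1}I_{d+k})$.

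\para\label{p:graded}
We will need the associated graded of this construction. Let
\[
 \lie a_c=\lie l\ltimes\lie l(\cK)[1],
\]
where the second summand is abelian and has weight one. The tautological Maurer--Cartan element of $\lie a_c$ has two components $\sigma_0,\Xi_1$, of degrees $1$ and $2$, with
\[
 \dd\sigma_0+\tfrac12[\sigma_0,\sigma_0]=0,\qquad\dd\Xi_1+[\sigma_0,\Xi_1]=0.
\]
By the Bianchi identity, the leading terms of $\sigma$ and $\Xi$ satisfy the same equations. They define a weight-preserving $L_\infty$-morphism $g\colon\lie l\ltimes\lie L/\lie l\to\lie a_c$. Its linear term is the identity on $\lie l$, and on $\lie L/\lie l$ it is the connecting map of \eqref{eq:ses} up to sign. So $g$ is a quasi-isomorphism, and
\begin{equation}\label{eq:Hpq}
 H^{p,q}\cong\HH^{q-p}_{Lie}\bigl(\lie l;(\Sym^p\lie l(\cK))^*\bigr).
\end{equation}
The map $\gr\chi$ is the pullback along $g$ of the map of dg algebras $\chi_0$ defined on $\gr W$ by $\omega\mapsto j\sigma_0-\dd z$ and $\xi\mapsto j\Xi_1$.

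The residue only sees terms containing every $\dd z^i$. So by \eqref{eq:taylor} and \eqref{eq:curv}, the image of $\kappa(\varphi)$ in $H^{k,k}$ is
\begin{equation}\label{eq:explicit}
 \binom{d+k}{d}\int\varphi\bigl(\underbrace{J\Xi_1,\dots,J\Xi_1}_{k},\underbrace{\del J\sigma_0,\dots,\del J\sigma_0}_{d}\bigr).
\end{equation}
For $k=1$ this is, up to normalization, the residue cocycle of \cite{FHK,GW}.

\subsection{Localization in the Weil algebra}

For $\alpha\subset\{1,\dots,d\}$, let $W_\alpha$ be obtained from $W$ by inverting the $a^i$ with $i\in\alpha$. It is a dg algebra filtered by the degree in $\xi$, which may now be negative.

\begin{lemma}\label{lem:flowbox}
If $\alpha\neq\varnothing$ and $k\geq1$, then $\gr^kW_\alpha$ is acyclic.
\end{lemma}

\begin{proof}
We may assume that $1\in\alpha$. In $\gr W_\alpha$ we have $\dd\omega=-\frac12[\omega,\omega]$ and $\dd\xi=-[\omega,\xi]$. Let $S$ be the subalgebra generated by the coefficients of $\xi$ and the inverted $a^i$. For an $S$-module $N$, the vector field part of $\xi$ acts on $N[[y]]$. Its first component has invertible constant term $a^1$. By recursion on the powers of $y^1$, the problem
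\[
 \xi(f)=h,\qquad f|_{y^1=0}=f_0
\]
has a unique solution, and each coefficient of $f$ involves finitely many coefficients of $h$ and $f_0$. Let $\tau\in S[[y]]$ be the solution of $\xi(\tau)=1$, $\tau|_{y^1=0}=0$. It has degree $-1$ in $\xi$. For any series $f$, let $\bar f$ be the series with $\xi(\bar f)=0$ which agrees with $f$ on $y^1=0$.

Let $\iota$ be the odd $S$-linear derivation of $\gr W_\alpha$ with $\iota\omega=\tau\xi$, and put $L=\dd\iota+\iota\dd$. Both preserve each $\gr^k$. We compute
\[
 L\xi=[\xi,\tau\xi]=\xi,\qquad L\omega=\dd(\tau\xi)+[\omega,\tau\xi]=\bigl(\dd\tau+\omega(\tau)\bigr)\xi .
\]
Applying $\dd$ to $\xi(\tau)=1$ gives $\xi(\dd\tau+\omega(\tau))=0$. Also $\dd\tau$ vanishes on $y^1=0$. Hence $L\omega=\pi(\omega)$, where
\[
 \pi(X)=\overline{X(\tau)}\,\xi .
\]
The map $\pi$ is a continuous $S$-linear endomorphism of $S\widehat\otimes\lie l$. It is idempotent because $\xi(\tau)=1$. Its transpose extends to an $S$-linear derivation $\Pi$ of $\gr W_\alpha=\wedge_S(S\otimes\lie l^\vee)$, which is diagonalizable with eigenvalues in $\{0,1,2,\dots\}$. On $\gr^kW_\alpha$ the null-homotopic operator $L$ equals $k+\Pi$, and this is invertible.
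\end{proof}

\begin{theorem}\label{thm:weil}
The map $\cw\colon(W(\lie h),G)\to(W,F)$ is a filtered quasi-isomorphism.
\end{theorem}

\begin{proof}
Let $k\geq1$. Form the \v Cech complex
\[
 K=\bigoplus_\alpha\epsilon_\alpha W_\alpha\subset\wedge(\epsilon_1,\dots,\epsilon_d)\otimes W_{\{1,\dots,d\}},
\]
where the $\epsilon_i$ have degree one and the differential is $\dd+\sum\epsilon_i$. Let $Q$ be the quotient of $W_{\{1,\dots,d\}}$ by the sum of the other $W_\alpha$. Projection to the first and last terms gives maps
\[
 \gr^kW\longleftarrow\gr^kK\longrightarrow\gr^kQ[-d].
\]
The left map is a quasi-isomorphism by lemma \ref{lem:flowbox}. The right map is a quasi-isomorphism because the $a^i$ are polynomial variables.

We lift $\cw$ to $K$. The closed element $\dd\omega^i=a^i-[\omega_0,\omega_{-1}]^i$ differs from $a^i$ by a nilpotent, so it is invertible in $W_{\{i\}}$. Put
\[
 e=\prod_{i=1}^d\Bigl(1+\epsilon_i\frac{\omega^i}{\dd\omega^i}\Bigr)\in K .
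\]
Then $\dd e=-(\sum\epsilon_i)e$. So $b\mapsto\cw(b)e$ is a cochain map $W(\lie h)\to K$ lifting $\cw$.

Define the order of a monomial to be its degree in $\xi$ plus the number of its factors $\omega^i$. Then $e$ and $\omega_0$ have order $0$, and the curvature \eqref{eq:curv} has order $1$. A nonzero monomial has at most $d$ factors $\omega^i$. Hence our lift sends $F^{d+k}W(\lie h)$ into $F^kK$. The induced cochain map $\gr^{d+k}W(\lie h)\to\gr^kQ[-d]$ is
\begin{equation}\label{eq:thom}
 b\longmapsto\pm\, b(\omega_0,\xi_0)\,\frac{\omega^1\cdots\omega^d}{a^1\cdots a^d}.
\end{equation}

By Cartan's formula, $\gr^kQ$ is quasi-isomorphic to its part of Euler weight zero. A basis of $Q$ is given by the monomials in which every $a^i$ has negative exponent. Generators dual to $\lie l_n$ have Euler weight $-n$. So the $a^i$ contribute at most $-d$, the $\omega^i$ contribute at most $d$, and the other generators contribute at most $0$. The weight is zero only when all these bounds are attained. Thus \eqref{eq:thom} is an isomorphism onto the part of Euler weight zero. This proves that $\gr^k\cw$ is a quasi-isomorphism for $k\geq1$.

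The filtrations are finite in each degree, so $G^1\to F^1W$ is a quasi-isomorphism. Both Weil algebras have cohomology $\C$, and the case $k=0$ follows from the five lemma.
\end{proof}

\section{Hodge cohomology of the Witt algebra}\label{s:gf}

We now show that a local morphism which is an equivalence on cochains at a point is also an equivalence on global cochains. With theorem \ref{thm:weil}, this lets us replace $\lie L$ by a model of finite type.

\subsection{The diagonal filtration}

\para
Let $E=\bigoplus_{k\geq0}E_k$ be a weighted graded vector space in degrees $\leq0$, finite-dimensional in each degree. A \emph{local Lie algebra} $\lie a$ will mean a weight-preserving dg Lie structure on $R\otimes E$ whose operations are polydifferential operators with constant coefficients. A \emph{local morphism} is a weight-preserving $L_\infty$-morphism whose components are such operators. These formulas make sense on $S\otimes E$ for any $\del$-algebra $S$. In particular we have a dg Lie algebra
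\[
 \lie a_c=(R\otimes E_0)\oplus(\cK\otimes E_{>0}),
\]
functorial in local morphisms. For $\lie a=\lie l\ltimes\lie l[1]$ it is the algebra of \ref{p:graded}.

Put $E^\dagger=E^*[-1]$, and let $B(\lie a)=\Sym(\sH\otimes E^\dagger)$ be the dg algebra of cochains on $\lie a$ which depend on finite jets at the origin. The $\del_i$ act on it by derivations commuting with the differential. An element $b$ of $B(\lie a)$ is the value at the origin of a unique polydifferential operator $\hat b$ with constant coefficients. We regard $\hat b$ as a cochain on $\lie a_c$. It takes values in $R$ if $b$ has weight zero, and in $\cK$ if $b$ has positive weight. The assignment $b\mapsto\hat b$ commutes with the differentials, with $\sH$, and with local morphisms.

\begin{proposition}\label{prop:compare}
Let $f\colon\lie a\to\lie b$ be a local morphism such that $B(\lie b)\to B(\lie a)$ is a quasi-isomorphism. Then $C_\bu(\lie a_c)\to C_\bu(\lie b_c)$ is a quasi-isomorphism.
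\end{proposition}

\begin{proof}
Fix $k$. All complexes below are taken in total weight $k$. Let $C$ be the dual of the weight $k$ part of $C_\bu(\lie a_c)$.

\emph{The filtration.} For $T\subset[n]=\{1,\dots,n\}$, let $M_{n,T}$ be the $n$-fold tensor product with $\cK$ in the positions $T$ and $R$ in the others. For a weighted space $N$, let $N^T$ be the $n$-fold tensor product with $N_{>0}$ in the positions $T$ and $N_0$ in the others. Then
\[
 C=\bigoplus_n\Bigl(\bigoplus_{T\subset[n]}M_{n,T}^*\otimes(E^\dagger)^T\Bigr)_{S_n}.
\]
This is the total complex of a double complex. One degree comes from $E^\dagger$ and is at least $n$. The other comes from $\cK$ and lies in $[-dk,0]$, because $|T|\leq k$. In particular $n$ is bounded in each total degree, which justifies the direct sum.

Let $Z_r\subset(\mathbb A^d)^n$ be the set of tuples with at most $r$ distinct entries. Write $\Gamma_Z$ for the elements killed by a power of the ideal of $Z$. Define $\Delta_rC$ by replacing each $M_{n,T}^*$ with $\Gamma_{Z_r}M_{n,T}^*$. The Chevalley--Eilenberg differential and $f$ act on a functional by composing it with derivatives and with multiplications of tensor factors. Derivatives do not enlarge supports. Multiplications push supports forward along diagonal embeddings, and these map $Z_r$ into $Z_r$. So $\Delta_\bu C$ is a filtration by subcomplexes, functorial in $f$ and finite in each degree. The piece $\Delta_0C$ consists of the constants.

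\emph{The graded pieces.} Let $r\geq1$, let $\bar B$ be the augmentation ideal of $B(\lie a)$, and put $\cE_{r,T}=M_{r,T}^*/\Gamma_{Z_{r-1}}M_{r,T}^*$. Send $\phi\otimes b_1\otimes\dots\otimes b_r$ to the cochain obtained by applying $\phi$ to the external product of $\hat b_1,\dots,\hat b_r$. This defines a map of double complexes, natural in local morphisms:
\begin{equation}\label{eq:Psi}
 \Bigl(\bigoplus_{T\subset[r]}\cE_{r,T}\otimes_{\sH^{\otimes r}}\bar B^T\Bigr)_{S_r}\longrightarrow\Delta_rC/\Delta_{r-1}C .
\end{equation}
We claim that it is a quasi-isomorphism. Since the $\cK$-degree is bounded, it suffices to prove this for the differential coming from $\cK$ alone.

By lemma \ref{lem:K}, $M=M_{n,T}$ is a bounded complex of flat $R^{\otimes n}$-modules. So $M^*$ is a bounded complex of injectives. An injective module over a noetherian ring is a sum of injective hulls of residue fields, and $\Gamma_Z$ selects the summands whose prime lies in $Z$. A point of $Z_r\setminus Z_{r-1}$ lies on exactly one diagonal $Z_\pi$, where $\pi$ runs over the partitions of $[n]$ into $r$ blocks. Therefore
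\[
 \Gamma_{Z_r}M^*/\Gamma_{Z_{r-1}}M^*=\bigoplus_\pi\Gamma_{Z_\pi}M^*/\Gamma_{Z_\pi\cap Z_{r-1}}M^*.
\]

Number the blocks, so that $\pi$ is a surjection $[n]\to[r]$ and $Z_\pi=(\mathbb A^d)^r$. Let $\lie I_\pi$ be the ideal of $Z_\pi$, and put $N=(M/\lie I_\pi M)^*$. Kashiwara's lemma says that a module over the Weyl algebra supported on a linear subspace is freely generated, under the normal derivatives, by the elements killed by the ideal of that subspace. Applied to the numerator and denominator, it identifies the summand indexed by $\pi$ with
\[
 (N/\Gamma_{Z_{r-1}}N)\otimes_{\sH^{\otimes r}}\sH^{\otimes n}.
\]
Here a derivative attached to a block acts as the sum of the derivatives attached to its elements. In particular $\sH^{\otimes n}$ is free over $\sH^{\otimes r}$.

By lemma \ref{lem:K}, multiplication $M/\lie I_\pi M\to M_{r,\pi(T)}$ is a quasi-isomorphism of bounded complexes of flat $R^{\otimes r}$-modules. Its dual is a quasi-isomorphism of bounded complexes of injectives, hence a homotopy equivalence. So $\cE_{r,\pi(T)}\to N/\Gamma_{Z_{r-1}}N$ is a quasi-isomorphism. Now tensor with $\sH^{\otimes n}$ over $\sH^{\otimes r}$ and with $(E^\dagger)^T$, sum over $n$, $T$ and $\pi$, and take coinvariants. The inputs in each block assemble into one factor $\bar B$, and the resulting map is \eqref{eq:Psi}. This proves the claim.

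\emph{Conclusion.} For $n\geq1$ the $\sH$-module $\Sym^n(\sH\otimes E^\dagger)$ is a summand of a free module. So in each weight the cone of $\bar B(\lie b)\to\bar B(\lie a)$ is an acyclic complex of projective $\sH$-modules. As $\sH$ has finite global dimension, this cone is contractible. Hence $f$ induces a homotopy equivalence on the left side of \eqref{eq:Psi}. It follows that $f$ is a quasi-isomorphism on $C$, and therefore on chains.
\end{proof}

\subsection{A model of finite type}

\para
Choose a complement $\cW^{2d+1}$ to the coboundaries in $W(\lie h)^{2d+1}$, and put
\[
 \cW=\C\oplus\bar\cW,\qquad\bar\cW=\cW^{2d+1}\oplus W(\lie h)^{\geq2d+2}.
\]
This is a dg subalgebra of $W(\lie h)$ containing $G^1$, and $\bar\cW$ is acyclic. So its inclusion is a filtered quasi-isomorphism for $G$.

Let $\lie y$ be the Quillen model of $\cW$. It is the free Lie algebra on $\bar\cW^*[-1]$, with the differential for which the canonical element $\mu\in\bar\cW\widehat\otimes\lie y$ satisfies the Maurer--Cartan equation. It lies in degrees $\leq-2d$ and is finite-dimensional in each degree. It is acyclic, as one sees by filtering by bracket length.

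The filtration dual to $G$ extends to an increasing filtration $F_k\lie y$. Put $\lie y_0=F_0\lie y$. The graded algebra $\gr\lie y$ is the Quillen model of $\gr\cW$. By Quillen's theorem \cite{Qui}, the map $C^\bu(\gr\lie y)\to\gr\cW$ defined by $\mu$ is a quasi-isomorphism. Finally, define
\[
 \lie m=\lie y_0\ltimes(\lie y/\lie y_0)[-2d].
\]
The second summand is abelian and carries the filtration induced from $\lie y$.

\begin{theorem}\label{thm:model}
The commutative dg algebra $C^\bu(\lie L)$, with its Hodge filtration, is connected to $C^\bu(\lie m)$ by a chain of filtered quasi-isomorphisms.
\end{theorem}

\begin{proof}
Consider the dg Lie algebra $\lie Y$ with filtration
\[
 F_k\lie Y=\Omega(\tR)\otimes\lie y_0+\Omega(\cK)\otimes F_k\lie y .
\]
By \ref{p:chi}, the Maurer--Cartan element $\Phi=\chi\,\cw(\mu)$ sends $F_kC_\bu(\lie L)$ into $F_k\lie Y$. Its value on any chain is a finite sum, since $\Omega(\tR)$ is bounded and $\cW$ has finite type. It has no constant term, since $(j\sigma-\dd z)_0=J\sigma$ has none. So $\Phi$ is a filtered $L_\infty$-morphism $\lie L\to\lie Y$.

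Take the local Lie algebras $\lie a=\lie l\ltimes\lie l[1]$ and $\lie b=\Omega(R)\otimes\gr\lie y$. The formula $f=\chi_0\gr(\cw)(\mu)$ defines a local morphism $\lie a\to\lie b$. By \ref{p:graded}, $\gr\Phi$ factors as
\[
 \lie l\ltimes\lie L/\lie l\xrightarrow{\ g\ }\lie a_c\xrightarrow{\ f\ }\lie b_c\hookrightarrow\gr\lie Y .
\]
The first map is a quasi-isomorphism, and so is the last because $R\simeq\tR$.

For the middle map, note that $B(\lie a)=\gr W$. Evaluation at $z=\dd z=0$ gives a map $C^\bu(\gr\lie y)\to B(\lie b)$. It is a quasi-isomorphism, by the Poincar\'e lemma and the filtration by arity, which is finite in each degree. Its composite with $B(\lie b)\to B(\lie a)$ is
\[
 C^\bu(\gr\lie y)\to\gr\cW\xrightarrow{\ \cw\ }\gr W,
\]
which is a quasi-isomorphism by theorem \ref{thm:weil}. So proposition \ref{prop:compare} applies to $f$, and $\Phi$ induces a filtered quasi-isomorphism of chains.

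It remains to shrink $\lie Y$. We have $u^2=uv=v^2=0$, so
\[
 \lie Y'=\lie y_0\oplus u\lie y_0\oplus v\lie y
\]
is a dg Lie subalgebra of $\lie Y$. Its inclusion is a filtered quasi-isomorphism by lemma \ref{lem:K}. The ideal $u\lie y_0\oplus v\lie y_0\subset F_0\lie Y'$ is acyclic, and the quotient of $\lie Y'$ by it is $\lie m$.
\end{proof}

\subsection{The classes of type $(p,q)$}

\begin{theorem}\label{thm:main}
Let $d\geq1$ and let $\lie g$ be any finite-dimensional Lie algebra.
\begin{itemize}
\item[(a)] Each $H^{p,q}$ is finite-dimensional, and $H^{p,q}=0$ for $q<p$.
\item[(b)] Both maps in \eqref{eq:intro1} are isomorphisms of graded algebras.
\item[(c)] The map $H^2(F^1C^\bu(\lie L))\to\HH^2_{Lie}(\lie L)$ is an isomorphism. Hence $\HH^2_{Lie}(\lie L)\cong I_{d+1}$.
\end{itemize}
\end{theorem}

\begin{proof}
We compute with $C_\bu(\gr\lie m)$. Say that an element of weight $k$ and degree $-n$ has \emph{excess} $n-2k$. The differential lowers excess by one.

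The space $\lie y_0[1]$ has excess at least $2d+1$. Let $N=v(\gr_{>0}\lie y)[1]$ be the other summand of $\gr\lie m[1]$. For $k\geq1$ we have
\[
 \gr^k\cW=\wedge\lie h^*\otimes\Sym^{d+k}\lie h^*,
\]
and the generators dual to $\wedge^i\lie h^*\otimes\Sym^{d+k}\lie h^*$ have excess $i$ in $N$. Bracketing with any generator of $\gr\lie y$ raises excess by at least $2d-1\geq1$. So $C_\bu(\gr\lie m)$ lies in nonnegative excess, and it is finite-dimensional in each degree. This proves (a). It also shows that $H^n(F^kC^\bu(\lie L))=0$ for $n<2k$.

In excess at most two, $C_\bu(\gr\lie m)$ is $\Sym N$ with its linear differential. The excess zero part of $N$ is $\bigoplus_{k\geq1}\Sym^{d+k}\lie h$. The differential of a bracket is a sum of brackets, and brackets have positive excess. So the boundaries in excess zero come only from the generators with $i=1$, and the homology of $N$ in excess zero is $\bigoplus_{k\geq 1}(\Sym^{d+k}\lie h)_{\lie h}$. Dualizing, $\bigoplus_kH^{k,k}$ is the free commutative algebra on $\bigoplus_{k\geq1}I_{d+k}$.

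To identify the generators, regard $\varphi\in I_{d+k}$ as a functional on $\gr_k\lie y$ vanishing on brackets. Then $\int\otimes\,\varphi$ is a linear cocycle on $\gr\lie Y$. On $\gr\lie Y'$ it is the pullback of the generator $\varphi$, multiplied by $\int v\neq0$. Its pullback along $\gr\Phi$ is the image of $\kappa(\varphi)$ in $H^{k,k}$. So the composite of the two maps in \eqref{eq:intro1} is an isomorphism. The second map is injective because $H^{2k}(F^{k+1})=0$. This proves (b).

Finally, $H^{0,q}=\HH^q_{Lie}(\lie y_0)$ vanishes for $0<q\leq2d$, in particular for $q=1,2$. The long exact sequence of $F^1\subset C^\bu(\lie L)$ gives (c).
\end{proof}

For example, for $\lie{witt}_2$ the spaces $H^{1,1},H^{2,2},H^{3,3}$ have dimensions $2,6,13$.

When $\lie g=0$ the model can be evaluated in every bidegree. Let $U_k=H^\bu(\gr^k\bar\cW)^*[-1]$, placed in weight $k$. Thus $U_0$ is the shifted dual of the reduced Gelfand--Fuks cohomology of formal vector fields. For $k\geq1$,
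\[
 U_k=\bigl(H^\bu_{Lie}(\lie{gl}_d)\otimes I_{d+k}\bigr)^*[2d+2k-1],
\]
with $I_{d+k}$ in degree zero. Write $\mathbb L$ for the free Lie algebra and $\mathrm T$ for the tensor algebra.

\begin{corollary}\label{cor:hodge}
For $\lie L=\lie{witt}_d$ and $p\geq1$, the space $H^{p,q}$ is dual to the part of weight $p$ and degree $-p-q$ of
\[
 \C\otimes_{\mathrm T(U_0)}\Sym\Bigl(\mathbb L\bigl(\mathrm T(U_0)\otimes U_{>0}\bigr)[1-2d]\Bigr),
\]
where $U_0$ acts by the derivations extending left multiplication.
\end{corollary}

\begin{proof}
We recall two standard facts; see \cite{Fuks}. First, $W(\lie{gl}_d)$ receives a filtered quasi-isomorphism from the Koszul algebra $\wedge(\eta_1,\dots,\eta_d)\otimes\C[c_1,\dots,c_d]$, where $\dd\eta_i=c_i$ and $c_i\in I_i$. Second, the reduced cohomology of the quotient by $F^{d+1}$ has the Vey basis, whose elements have degree greater than $d/2$ in the polynomial generators.

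The products of these basis elements vanish in $\gr^0_G$. All products between them and $\gr_G^{>0}$, or within $\gr_G^{>0}$, vanish because $F^1\cdot G^k\subset G^{k+1}$ and $G^k\cdot G^l\subset G^{k+l+1}$ for $k,l\geq1$. Choose $\cW^{2d+1}$ to contain the Vey cocycles of that degree. Then $\gr\cW$ receives a quasi-isomorphism from its cohomology, with zero product on the reduced part. Hence $\gr\lie y$ is quasi-isomorphic to
\[
 \mathbb L(U_0\oplus U_{>0})=\mathbb L(U_0)\ltimes\mathbb L\bigl(\mathrm T(U_0)\otimes U_{>0}\bigr)
\]
with zero differential; the equality is Lazard elimination.

By theorem \ref{thm:model}, it remains to compute the homology of $\mathbb L(U_0)$ with coefficients in the weight $p$ part of the symmetric algebra in the statement. This module is a summand of a sum of tensor products of free modules over the Hopf algebra $\mathrm T(U_0)$. So it is projective, and its homology is its space of coinvariants.
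\end{proof}

\para
We close the section by forgetting the filtration. The ideal $v\lie y\subset\lie Y'$ is acyclic, so $\HH^\bu_{Lie}(\lie L)$ is the cohomology of $H^\bu(S^{2d-1})\otimes\lie y_0$. This is the usual Lie model of a space of maps from $S^{2d-1}$, as the affine case \cite{HK} suggests.

Many of the classes of theorem \ref{thm:main} are lost there. If $\psi\in I_{>0}$ and $\varphi\in I_{>d}$, then $\psi=\dd\beta$ in $W(\lie h)$, so $\psi\varphi=\dd(\beta\varphi)$ with $\beta\varphi\in G^1$. Hence $\kappa(\psi\varphi)$ maps to zero in $\HH^\bu_{Lie}(\lie L)$. For $\lie g=0$ these products span $I_m$ for every $m>2d$.

\section{Local Riemann--Roch for the Chern character}\label{s:grr}

Let $\rho\colon\lie h\to\End V$ be a finite-dimensional representation. For a $\del$-algebra $S$, let $\cD_V(S)=S\otimes\End V\otimes\sH$ be the dg algebra of matrix differential operators with coefficients in $S$. Put $\cD_V=\cD_V(R)$. The Lie derivative is the homomorphism
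\[
 \mathsf L_V\colon\lie l(S)\to\cD_V(S),\qquad\mathsf L_V(X)=X_{\mathrm{vect}}+\rho(JX),
\]
where $X_{\mathrm{vect}}$ is the vector field part of $X$. It makes $\cJ\otimes V$ an $\lie L$-module, in which $\lie l$ preserves the lattice $M=R\otimes V$.

An element of $H^d\cD_V(\cK)=\delta\otimes\End V\otimes\sH$ acts as an operator $M\to\delta\otimes V$ depending on a finite jet at the origin. So it defines an element of $\delta\otimes V\otimes M^\vee$, where $M^\vee$ is the graded dual. The trace of these finite rank operators is given by the diagram
\[
 \cD_V(\cK)\to\delta[-d]\otimes V\otimes M^\vee\xleftarrow{\ \simeq\ }\cK\otimes V\otimes M^\vee\xrightarrow{\,t=0\,}M\otimes M^\vee\to\C
\]
of modules over the Lie algebra $\cD_V$. It defines a class $\Tr\in\HH^0_{Lie}(\cD_V;\cD_V(\cK)^*)$.

Composition of operators and $\mathsf L_V$ give an $\lie l$-equivariant map $\Sym^k\lie l(\cK)\to\cD_V(\cK)$. Using \eqref{eq:Hpq}, define
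\[
 \ch_k(V)=\frac1{k!}\Tr\bigl(\mathsf L_V(\Xi_1)^k\bigr)\in H^{k,k}.
\]
The operator $\mathsf L_V(\Xi_1)$ records how $\lie L/\lie l$ moves the lattice $M$. It is the Atiyah class of $M$, so this is Atiyah's formula for the Chern character. By theorem \ref{thm:main}, the class $\ch_k(V)$ lifts uniquely to $H^{2k}(F^k)$.

On the other side we have the invariant power series on $\lie h$
\[
 \Td(A)=\det\nolimits_{\lie q}\Bigl(\frac{\operatorname{ad}A}{1-e^{-\operatorname{ad}A}}\Bigr),\qquad\Ch V(A)=\operatorname{tr}_Ve^{\rho(A)}.
\]

It remains to fix the scale of $\int$. Take $\lie g=\C$, with coordinate $w$, and $V=\C$ with $\rho=w$. We call this the \emph{scalar case}. The currents define a cycle
\[
 \zeta=z^1\wedge\dots\wedge z^d\otimes\dd t\,P .
\]
By \eqref{eq:explicit}, the class $\kappa(w^{d+1}/(d+1)!)$ takes the value $\pm\int v$ on $\zeta$. We normalize $\int$ so that this value is $\Tr(\zeta)$, which is nonzero by lemma \ref{lem:unique} below. This normalization depends only on $d$.

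\begin{theorem}\label{thm:grr}
For every $\lie g$, every $V$ and every $k\geq1$,
\[
 \ch_k(V)=\kappa\bigl((\Td\cdot\Ch V)_{d+k}\bigr),
\]
where the subscript denotes the component of polynomial degree $d+k$.
\end{theorem}

The proof has three steps. We show that the trace is determined by its value on $\zeta$. We deduce that in the scalar case it is the residue of a local cocycle. We then evaluate that cocycle on cycles built from the Heisenberg algebra.

\subsection{Uniqueness of the trace}

The following argument is close to that of \cite[\S4.2]{GW}. It shows that $\Tr$ is characterized by its value on $\zeta$, which is how the Tate class is specified there.

\begin{lemma}\label{lem:unique}
For $V\neq0$, the space $\HH_0^{Lie}(\cD_V;\cD_V(\cK))$ is spanned by $\zeta$, and $\Tr(\zeta)\neq0$.
\end{lemma}

\begin{proof}
This space is $H_d^{Lie}(\cD_V;N)$, where $N=\delta\otimes\End V\otimes\sH$. Let $\lie z\subset\cD_V$ be the abelian subalgebra spanned by the $z^i$. They act on $N$ as minus the partial derivatives of the polynomial algebra $\sH$. So $H_i(\lie z;N)$ vanishes for $i<d$, and $H_d(\lie z;N)=\wedge^d\lie z\otimes\delta\otimes\End V$.

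The action of $\lie z$ on $\wedge^l(\cD_V/\lie z)$ is locally nilpotent. Hence $H_i(\lie z;\wedge^l(\cD_V/\lie z)\otimes N)=0$ for $i<d$ as well. By the Hochschild--Serre spectral sequence, $H_d(\lie z;N)\to H_d(\cD_V;N)$ is onto. Both $\Eu$ and $\End V$ normalize $\lie z$ and act trivially on the target. The coinvariants of the source under them are spanned by $\zeta$.

For $V=\C$, the operator $[P]$ is $[P]\otimes\mathrm{ev}_0$, and $\lie z$ kills $\mathrm{ev}_0\in M^\vee$. So $\Tr(\zeta)$ is the image of a generator of $\operatorname{Tor}^R_d(\C,\delta)=H^0(\C\otimes_R\cK)$ under the map to $\C\otimes_RR$ given by $t=0$. This map is an isomorphism, because the cone of $\cK\to R$ is quasi-isomorphic to $\cJ$ and $\C\otimes_R\cJ=0$. For general $V$ the value is multiplied by $\dim V$.
\end{proof}

\subsection{A local formula for the trace}

\para
We work in the scalar case. Then $\cD_V$ is the Weyl algebra $D$, and $\mathsf L_V$ identifies $\lie l$ with the operators of order at most one. Write $c$ for the central element $1\in\lie l$.

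Restrict $\omega$ to the span of the $\del_i$ and $z^i$. Then $-[\omega_{-1},\omega_1]=\varpi c$, for a symplectic form $\varpi$ on this span. Let $\nu$ be the multiple of $\del_1\wedge z^1\wedge\dots\wedge\del_d\wedge z^d$ on which $\varpi^d/d!$ takes the value $1$.

We use one fact about the Weyl algebra \cite{FT,FFS}: the antisymmetrization of $1\otimes\nu$ is a normalized Hochschild cycle which represents a nonzero class in $HH_{2d}(D)$. Antisymmetrization is a chain map from the Lie algebra chains of $D/\C c$, with coefficients in $D$, to the normalized Hochschild complex. So there is a $2d$-cocycle $\Theta$ of $D/\C c$ with values in $D^*$ such that $\Theta(\nu;1)=1$.

We may take $\Theta$ to have Euler weight zero. On operators of bounded order it then depends on finitely many Taylor coefficients. Write $\Theta(\omega;-)$ for $\Theta(\omega,\dots,\omega;-)/(2d)!$. For $k\geq1$ we obtain cocycles
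\[
 \Theta_k=\Theta\bigl(\omega;\xi^k/k!\bigr)\in\gr^kW
\]
of degree $2d+2k$, where the power $\xi^k$ is taken in the algebra of differential operators.

\begin{lemma}\label{lem:localtrace}
In the scalar case there is a constant $C$ such that $C\ch_k(V)=\int\chi_0(\Theta_k)$ for all $k\geq1$.
\end{lemma}

\begin{proof}
The Taylor map $j$ is also defined on differential operators. It is multiplicative, preserves order, and satisfies \eqref{eq:taylor}. Let $\sigma_0,\Xi_1$ now be the tautological elements of $D\ltimes\cD_V(\cK)[1]$. As in \ref{p:chi} and \ref{p:graded}, the element $j\sigma_0-\dd z$ is flat, and $j\Xi_1$ is covariantly constant for it. Hence
\[
 \int\Theta(j\sigma_0-\dd z;\,j\Xi_1)
\]
is a cocycle, defining a class in $\HH^0_{Lie}(D;\cD_V(\cK)^*)$. By lemma \ref{lem:unique} this class equals $C\Tr$ for some $C$. Restrict to $\lie l$ and substitute $\Xi_1^k/k!$ for $\Xi_1$.
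\end{proof}

\subsection{The Todd class}

\begin{proposition}\label{prop:todd}
In the scalar case, $\Theta_k$ is cohomologous in $\gr^kW$ to $\cw\bigl((\Td\cdot e^w)_{d+k}\bigr)$.
\end{proposition}

\begin{proof}
By theorem \ref{thm:weil}, $\Theta_k$ is cohomologous to $\cw(\varphi_k)$ for a unique $\varphi_k\in I_{d+k}$. Differentiating with respect to $\xi$ in the central direction $c$ is a cochain map $\gr^{k+1}W\to\gr^kW$ of degree $-2$. It sends $\Theta_{k+1}$ to $\Theta_k$, and $\cw(\varphi)$ to $\cw(\del_w\varphi)$. Hence
\begin{equation}\label{eq:shift}
 \del_w\varphi_{k+1}=\varphi_k\qquad(k\geq1).
\end{equation}

Let $Z\subset\gr^kW$ be the kernel of contraction with $c$. There is an exact sequence
\[
 0\to Z\to\gr^kW\to Z[-1]\to0 .
\]
The middle term has no cohomology below degree $2d+2k$. By induction on the degree the same holds for $Z$, and so $H^{2d+2k}(Z)\to H^{2d+2k}(\gr^kW)$ is injective. Both $\Theta_k$ and $\cw(\varphi_k)$ lie in $Z$. They therefore agree on every $2d$-cycle of $\lie l/\C c$ with coefficients in $\Sym^k\lie l$. Here $\Sym^k\lie l$ pairs with polynomials in $\xi$ by differentiation at $\xi=0$.

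Put $e_i=z^i\del_i\in\lie l$. For $m\geq0$ and $n=(n_1,\dots,n_d)$ with $k=m+2|n|\geq1$, consider
\[
 Q_{m,n}=c^m\prod_{i=1}^d\bigl(c\cdot e_i-z^i\cdot\del_i\bigr)^{n_i}\in\Sym^k\lie l ,
\]
with all products taken in the symmetric algebra. It is killed by the adjoint action of every $\del_i$ and $z^i$, so $\nu\otimes Q_{m,n}$ is a cycle of the above kind. To evaluate on it we may restrict to
\[
 \xi=wc+\sum_i\bigl(\lambda_ie_i+a^i\del_i+b_iz^i\bigr).
\]
Then $Q_{m,n}$ acts as $\del_w^m\prod_i(\del_w\del_{\lambda_i}-\del_{a^i}\del_{b_i})^{n_i}$.

On $\nu$, the cocycle $\cw(\varphi_k)$ takes the value $(\del_w^d\varphi_k)(\lambda,w)$, by \eqref{eq:curv}. So
\begin{equation}\label{eq:pair1}
 \langle\cw(\varphi_k),\nu\otimes Q_{m,n}\rangle=\del_\lambda^n\del_w^{\,d+m+|n|}\varphi_k .
\end{equation}

The value of $\Theta_k$ on the same cycle is $\Theta(\nu;Q_{m,n}(e^\xi))$. The operator $Q_{m,n}(e^\xi)\in D$ is the symmetrization of $Q_{m,n}$. It commutes with all $\del_i$ and $z^i$, so it is a scalar, and this scalar is the required value. We find it by applying the operator to the function $1$ and evaluating at the origin. Integration along the flow of $\sum(a^i+\lambda_iz^i)\del_i$ gives
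\[
 (e^\xi1)(0)=e^w\prod_i\exp\bigl(a^ib_i\gamma(\lambda_i)\bigr),\qquad\gamma(\lambda)=\frac{e^\lambda-1-\lambda}{\lambda^2}.
\]
Here $\del_w$ acts as $1$, and for each index $i$ we have
\[
 \sum_{l\geq0}\frac{s^l}{l!}\,(\del_\lambda-\del_a\del_b)^l\,e^{ab\gamma(\lambda)}\Big|_{\lambda=a=b=0}
 =\sum_{l\geq0}\bigl(-s\gamma(s)\bigr)^l=\frac{s}{e^s-1}.
\]
The element $\sum\lambda_ie_i$ has eigenvalues $-\lambda_i$ on $\lie q$, so $\Td=\prod\lambda_i/(e^{\lambda_i}-1)$. Therefore
\begin{equation}\label{eq:pair2}
 \langle\Theta_k,\nu\otimes Q_{m,n}\rangle=(\del_\lambda^n\Td)(0).
\end{equation}

Comparing \eqref{eq:pair1} with \eqref{eq:pair2} gives $\del_\lambda^n\del_w^l\varphi_k=(\del_\lambda^n\Td)(0)$ whenever $|n|+l=d+k$ and $l\geq d+|n|$. By \eqref{eq:shift} we may increase $k$ and $l$ together, which removes the last restriction. So $\varphi_k$ agrees with $(\Td\cdot e^w)_{d+k}$ on diagonal matrices, and hence everywhere.
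\end{proof}

\begin{proof}[Proof of theorem \ref{thm:grr}]
In the scalar case, lemma \ref{lem:localtrace} and proposition \ref{prop:todd} give
\[
 C\ch_k(V)=\kappa\bigl((\Td\cdot e^w)_{d+k}\bigr).
\]
Take $k=1$ and evaluate on $\zeta$. Since $\zeta$ involves only currents, \eqref{eq:explicit} shows that only the term $w^{d+1}/(d+1)!$ contributes. Our normalization then gives $C=1$.

In general, $X\mapsto X_{\mathrm{vect}}+\rho(JX)$ maps $\lie l(S)$ to the corresponding Lie algebra for $\lie g=\End V$, naturally in $S$. Both sides of the theorem are compatible with this map: the left side by definition, and the right side by \eqref{eq:explicit}. So we may assume that $\lie g=\End V$ with its defining representation.

Let $\lie t\subset\End V$ be the diagonal matrices. Restriction from $\lie{gl}_d\oplus\End V$ to $\lie{gl}_d\oplus\lie t$ is injective on invariant polynomials. By theorem \ref{thm:main} it is therefore injective on $H^{k,k}$. Over $\lie t$ the module $V$ is a sum of lines, each pulled back from the scalar case. Both sides are additive in $V$, and the theorem follows.
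\end{proof}

\end{document}
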